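\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\HBC}{H^{1,1}_{\rm BC}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Minimal models for big K\"ahler pairs]{A short proof of the existence
of minimal models for big K\"ahler pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and Xie on good minimal models
and Mori fiber spaces for compact K\"ahler gklt pairs, and of the
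transcendental base-point-free theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give a simpler proof of the following K\"ahler
analogue of \cite{BCHM10}, due to Hacon and Xie \cite[Theorem 1.1]{HX26}.

\begin{theorem}\label{t-main}
For a gklt pair $(X,B+\bbeta)$ on a compact K\"ahler variety, put
$\alpha=K_X+B+\bbeta_X$.
\begin{enumerate}
\item When $\alpha$ is not pseudo-effective, the pair has a Mori fiber space.
\item When $\alpha$ is big, or when $\alpha$ is pseudo-effective and
$B+\bbeta_X$ is (modified) big, the pair has a good log terminal model.
\end{enumerate}
\end{theorem}

The same argument gives their solution \cite[Theorem 1.4]{HX26} of Tosatti's
conjecture.

\begin{theorem}[Transcendental base-point-free theorem]\label{t-bpf}
In the same setting, suppose that $\alpha$ is nef and $B+\bbeta_X$ is modified
big. Then $\alpha$ is the pullback of a K\"ahler class by a contraction
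$X\to Z$, and some resolution of $X$ is projective over both $X$ and $Z$.
\end{theorem}

Before \cite{HX26}, these results were known for threefolds \cite{DHY23} and
for projective varieties \cite{DH24}. The later papers \cite{HW26,HL26} take
\cite{HX26} as an input. The core of \cite{HX26} is a contraction theorem for
pairs that are not gklt, obtained by gluing contractions along the non-reduced
subspaces cut out by multiplier ideals. That proof also uses the cone theorem,
a K\"ahler criterion, the structure of null loci, dlt models and a canonical
bundle formula from \cite{HP24,HLX26}, and it goes through the geography of
models.

None of these is used here, and no result of \cite{HX26} is assumed. What we
quote is listed in \S\ref{s-quoted}. The deepest items are the minimal model
program for \emph{projective} morphisms and Ou's characterization of uniruled
manifolds, and both are also inputs of \cite{HX26}. We do not treat the
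termination of an arbitrary MMP with scaling \cite[Theorem 1.5]{HX26}, which
is a step in the original proof but is not needed in this one.

\subsection{The structure of the proof}
Roughly, a class is \emph{adjoint} if it has the form $K+\Delta+\omega$ with
$\Delta$ klt and $\omega$ K\"ahler, and it is \emph{good} if on some
resolution it is a semiample class plus a fixed divisor (Definitions
\ref{d-good} and \ref{d-adj}). The induction involves a single statement.

\begin{theorem}\label{t-good}
Every pseudo-effective adjoint class is good.
\end{theorem}

A subscript $n$ restricts the statement to dimension at most $n$, and a
subscript ``big'' to big classes. Theorem \ref{t-good}$_1$ holds because a
pseudo-effective class on a curve is K\"ahler or zero. We show the following.
\begin{itemize}
\item Theorem \ref{t-good}$_{n-1}$ implies Theorem \ref{t-good}$_{n,\rm big}$
(Sections \ref{s-contr} and \ref{s-big}).
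\item These two together imply Theorem \ref{t-good}$_n$
(Section \ref{s-nonbig}).
\item Theorem \ref{t-good} implies Theorems \ref{t-main} and \ref{t-bpf}
(Section \ref{s-app}).
\end{itemize}

\subsection{Sketch of the proof}
Let $\alpha$ be big. On a resolution write $\alpha=\eta+D$, with $\eta$
K\"ahler and $D$ supported on the non-K\"ahler locus $\Sigma$. Raising the
boundary coefficients along $\Sigma$ to $1$ changes only the fixed part of
$\alpha$. We travel from $\eta$ to the resulting class along a staircase,
each step of which adds a multiple of one component $S$ of $\Sigma$. Along a
step, goodness is an open condition by the projective MMP. It is also closed:
whatever has to be contracted is $S$-negative, so it lies in $S$, where
adjunction and induction apply.

The point is that the intermediate models are not required to be
$\Q$-factorial, and the contractions are not required to be extremal. The
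staircase therefore ends at the canonical model itself, and no nef class
remains whose semiampleness must be proved. For example, a flopping
$(-1,-1)$-curve is contracted by blowing it up and contracting the exceptional
quadric to a point. This is why no theorem on non-gklt pairs is needed.

A class that is not big descends to a smaller dimension through the MRC
fibration. Finally, log terminal models and Mori fiber spaces arise as the
canonical models of very general perturbations.

\subsection{Sources of the ideas}
Running an MMP inside the span of given divisors, without $\Q$-factoriality,
is an idea of Koll\'ar \cite{Kol21}. There the final contraction is given in
advance, while here it is what we construct. The use of Fujiki's theorem to
extend a contraction from a plt divisor is due to Das and Hacon
\cite[Theorem 1.1]{DH23}, and the gluing of potentials in Section
\ref{s-contr} follows \cite{DP04}. Propositions \ref{p-open} and
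\ref{p-closed} are one-parameter forms of the finiteness and special
termination arguments of \cite{BCHM10}, which go back to Shokurov. Lemma
\ref{l-sigma} and the plan of Section \ref{s-nonbig} follow \cite{HX26}. For
canonical bundle formulas through $L^2$ metrics see \cite{Kim19,HP24}. For the
passage from Zariski decompositions to minimal models see \cite{BH14,HL26},
and for general perturbations see \cite{HM13}.

\section{Preliminaries}

Except when we work over an open subset of a base, a \emph{variety} is a
normal irreducible compact complex space bimeromorphic to a K\"ahler manifold,
and a \emph{resolution} is a bimeromorphic morphism from a compact K\"ahler
manifold. We pass to higher resolutions freely. On a resolution $p$, the
divisors under discussion and the reduced exceptional divisor $\Ex(p)$ are
assumed to have simple normal crossing (snc) support together. Divisors have
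real coefficients. A \emph{contraction} is a proper morphism $f$ with
$f_*\OO=\OO$.

A \emph{class} on $X$ is an element of $\HBC(X)=H^1(X,\mathcal H_X)$, where
$\mathcal H_X$ is the sheaf of real parts of holomorphic functions. Divisors
and line bundles also denote their classes. A class is pseudo-effective or big
if its pullback to a resolution is. It is \emph{semiample} if it is the
pullback of a K\"ahler class by a contraction; on a point, $0$ counts as
K\"ahler. It is \emph{$f$-K\"ahler} if it is K\"ahler locally over the target
of $f$. It is pseudo-effective or big over the target if it is so on very
general fibers. For $\R$-line bundles and projective morphisms these are the
usual notions.

A \emph{gklt pair} $(X,B+\bbeta)$ with class $\alpha=K_X+B+\bbeta_X$ is given
by a resolution $\nu:Y\to X$ and an equality
\begin{equation}\label{e-pair}
\nu^*\alpha=K_Y+B_Y+\beta,
\end{equation}
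where $\beta$ is nef, $B_Y$ has coefficients $<1$ and $B=\nu_*B_Y\ge0$. The
boundary $B+\bbeta_X$ is \emph{modified big} if it is the pushforward of a big
class, that is, if $B_Y+\beta+E$ is big for some such $\nu$ and some
exceptional divisor $E$. This includes the case where $B+\bbeta_X$ is a big
class.

A bimeromorphic map $\phi:X\dashrightarrow X'$ that extracts no divisor is
\emph{$\alpha$-negative} if, on a common resolution $p:W\to X$, $q:W\to X'$,
we have $p^*\alpha=q^*\alpha'+E$, where $\alpha'$ is a class on $X'$ and
$E\ge0$ is $q$-exceptional and contains every divisor contracted by $\phi$.
Then $(X',\phi_*B+\bbeta)$ is gklt with class $\alpha'$. Suppose also that
$X'$ is K\"ahler and strongly $\Q$-factorial, meaning that every reflexive
sheaf of rank one is a $\Q$-line bundle. Then $\phi$ is a \emph{good log
terminal model} if $\alpha'$ is semiample. It is a \emph{Mori fiber space} if
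there is a contraction $h:X'\to Z$ onto a K\"ahler variety of smaller
dimension such that $-\alpha'$ is $h$-K\"ahler and
$\HBC(X')=h^*\HBC(Z)+\R\alpha'$. In that case the pullback of a K\"ahler class
of $Z$ supports an $\alpha'$-negative extremal ray of
$\overline{\rm NA}(X')$.

\subsection{Quoted results}\label{s-quoted}
The following facts are standard.
\begin{itemize}
\item[(K1)] If $\delta$ is $h$-K\"ahler and $\kappa$ is K\"ahler on the target
of $h$, then $h^*\kappa+\eps\delta$ is K\"ahler for $0<\eps\ll1$.
\item[(K2)] If $\kappa$ is K\"ahler and $p$ is a sufficiently high resolution,
there is a $p$-exceptional $E\ge0$ such that $p^*\kappa-\eps E$ is K\"ahler
for $0<\eps\ll1$.
\item[(K3)] An $\R$-line bundle with $f$-K\"ahler class is $f$-ample.
\item[(V)] (Vanishing, \cite{Nak87}.) If $(X,\Theta)$ is klt, $L$ is a line
bundle and $L-K_X-\Theta$ is $f$-ample, then $R^if_*L=0$ for $i>0$.
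\item[(N)] (Negativity, \cite[Lemma 3.39]{KM98}, \cite[Lemma 1.3]{Wan21}.) If
$q$ is a resolution, $-E$ is $q$-nef and $q_*E\ge0$, then $E\ge0$ and the
support of $E$ is a union of fibers of $q$.
\end{itemize}

\begin{theorem}[{\cite[Theorems D and G]{Fuj22}; see also \cite{DHP24}}]
\label{t-proj}
Let $Y\to U$ be a projective surjection onto a Stein space and let $z\in U$.
Let $(Y,\Gamma)$ be klt, with $\Gamma$ big and $K_Y+\Gamma$ pseudo-effective
over $U$. After shrinking $U$ around $z$, there is a $(K_Y+\Gamma)$-negative
map $\phi:Y\dashrightarrow Y^m$ over $U$ such that $Y^m$ is projective over
$U$ and $\Q$-factorial over $z$, and $\phi_*(K_Y+\Gamma)$ is semiample
over $U$.
\end{theorem}

\begin{theorem}[{Regularization, \cite{Dem92}, \cite[Theorem 3.2]{DP04}}]
\label{t-dem}
Let $T$ be a K\"ahler current in a class $\zeta$ on a compact K\"ahler
manifold $X$. There are a resolution $p$, a divisor $D$ with
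$0\le[D]\le p^*T$, and a K\"ahler class $\omega$ on $X$ such that
$p^*\zeta-D-p^*\omega$ is nef.
\end{theorem}

This form is obtained by replacing $T$ by a less singular K\"ahler current
with analytic singularities, and resolving them.

\begin{theorem}[{\cite[Theorem 2]{Fuj75}}]\label{t-fujiki}
Let $A$ be an effective Cartier divisor on a complex space $X$ and let
$g:A\to A'$ be a proper surjection of complex spaces. Suppose that $\OO_A(-A)$
is $g$-ample and $R^1g_*\OO_A(-jA)=0$ for all $j>0$. Then $g$ extends to a
proper surjection $X\to Z\supset A'$ that maps $X\setminus A$ isomorphically
onto $Z\setminus A'$.
\end{theorem}

\begin{theorem}[{\cite{PT18}, \cite[Theorem 21.1]{HPS18}}]\label{t-pt}
Let $g:W\to U$ be a projective surjection of connected complex manifolds. Let
$L$ be a line bundle with a singular metric of semipositive curvature and
trivial multiplier ideal. Then the fiberwise $L^2$ metric on
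$g_*(K_{W/U}\otimes L)$ has semipositive curvature.
\end{theorem}

We use this only when the direct image has rank one. The metric then has
plurisubharmonic (psh) weights on the double dual.

\begin{theorem}[\cite{Ou25}]\label{t-ou}
Every variety has a resolution $Y$ with a contraction $Y\to R$ onto a compact
K\"ahler manifold, such that the general fibers are rationally connected and
$K_R$ is pseudo-effective.
\end{theorem}

Here $Y\to R$ is the MRC fibration. Its base is not uniruled
(\cite{GHS03}, \cite[Remark 6.10]{CH20}), and Ou's theorem says that $K_R$ is
then pseudo-effective.

\subsection{Descent of classes}

\begin{lemma}\label{l-desc}
Let $f:X\to Z$ be a contraction.
\begin{enumerate}
\item The map $f^*$ is injective on classes. A class that is a pullback
locally over $Z$ is a pullback.
\item If $R^1f_*\OO_X=0$, a class is a pullback if and only if it vanishes in
$H^2(F,\R)$ for every fiber $F$.
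\item If $R^1f_*\OO_X=R^2f_*\OO_X=0$, every class is, locally over $Z$, the
class of an $\R$-line bundle.
\item Let $f$ be a resolution with $R^1f_*\OO_X=0$, and $L$ a line bundle. If
the class $L+E$ is a pullback for some exceptional divisor $E$, then
$(f_*L)^{\vee\vee}$ is a $\Q$-line bundle.
\item If $f$ is a resolution and $f^*\alpha$ is semiample, so is $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of $\mathcal H_X$ near a fiber $F$ is constant on $F$. It is locally
the real part of a unique holomorphic function that is real on $F$, and these
functions glue near $F$. Hence $f_*\mathcal H_X=\mathcal H_Z$, and (1) follows
from the Leray sequence.

The exponential sequence and $0\to\R\to\OO_X\to\mathcal H_X\to0$ give maps
\[
(R^1f_*\OO_X^*)_{f(F)}\to H^2(F,\mathbb Z),\qquad
(R^1f_*\mathcal H_X)_{f(F)}\to H^2(F,\R).
\]
They are injective if $R^1f_*\OO_X=0$, and bijective if also $R^2f_*\OO_X=0$.
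This proves (2) and (3).

In (4), the vanishing of $L+E$ on the fibers is a rational linear condition on
$E$, so we may take $E$ rational. By the first injection and compactness, a
multiple of $L+E$ is the pullback of a line bundle. In codimension one, that
line bundle is a power of $f_*L$.

For (5), write $f^*\alpha=g^*\kappa$ with $\kappa$ K\"ahler. On a fiber of $f$
the semipositive form $g^*\kappa$ has a global potential, which is constant by
the maximum principle. So $g$ is constant on the fiber, and $g$ factors
through $f$.
\end{proof}

\subsection{Good classes}
A divisor $E\ge0$ on a compact K\"ahler manifold is \emph{fixed} in a class
$\alpha$ if $T\ge[E]$ for every closed positive current $T\in\alpha$.

\begin{lemma}\label{l-fixed}
\begin{enumerate}
\item Let $q:W\to Z$ be a resolution, $\kappa$ a class on $Z$, and $E$ a
$q$-exceptional divisor of any sign. Every closed positive current
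$T\in q^*\kappa+E$ satisfies $T\ge[E]$. Compactness is not needed here.
\item Let $g$ be a contraction of compact K\"ahler manifolds. If $E$ is fixed
in $\alpha$, then $g^*E$ is fixed in $g^*\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $T=q^*\theta+[E]+dd^cu$ with $\theta\in\kappa$ smooth. Then $u$ is
$\theta$-psh outside a subset of codimension two in $Z$. By normality it
extends to a $\theta$-psh function on $Z$, so $T-[E]\ge0$.

(2) Let $\theta\in\alpha$ be smooth. A $g^*\theta$-psh function is constant on
the smooth fibers and bounded above, so it is the pullback of a $\theta$-psh
function.
\end{proof}

\begin{definition}\label{d-good}
A class $\alpha$ on a variety $X$ is \emph{good} if there are a resolution
$p:W\to X$, a contraction $q:W\to Z$, a K\"ahler class $\kappa$ on $Z$, and a
divisor $N\ge0$ fixed in $p^*\alpha$, such that
\[
p^*\alpha=q^*\kappa+N.
\]
We call $q^*\kappa$ the \emph{positive part}, $N$ the \emph{negative part},
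and $(Z,\kappa)$ the \emph{model} of $\alpha$.
\end{definition}

Since $q^*\kappa$ contains a smooth semipositive form, $N$ is the largest
fixed divisor. So the decomposition is unique, and it pulls back to higher
resolutions by Lemma \ref{l-fixed}(2). Three consequences will be used often.
\begin{itemize}
\item Along a segment of good classes, the negative part is convex.
\item If $E$ is fixed in $\alpha+E$, then $\alpha$ is good if and only if
$\alpha+E$ is good, and the positive parts agree.
\item If $q$ is a resolution, $\kappa$ is semiample and $N\ge0$ is
$q$-exceptional, then $q^*\kappa+N$ is good with negative part $N$.
\end{itemize}

\subsection{Adjoint classes}

\begin{definition}\label{d-adj}
A class $\alpha$ on a variety $X$ is \emph{adjoint} if, on some resolution
$\nu:Y\to X$,
\begin{equation}\label{e-adj}
\nu^*\alpha=K_Y+\Delta+\omega,
\end{equation}
where $\omega$ is K\"ahler, $\Delta$ is snc with coefficients $<1$, and
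$\nu_*\Delta\ge0$. It is \emph{log smooth} if we can take $Y=X$.
\end{definition}

By (K2), it is enough that $\omega$ be a nef class plus the pullback of a
K\"ahler class by a bimeromorphic morphism. For the same reason an expression
\eqref{e-adj} exists on every sufficiently high resolution. Given
\eqref{e-adj}, there is an $E\ge0$ with support $\Ex(\nu)$ such that
$\nu^*\alpha+E$ is log smooth, and $E$ is fixed in this class. So it suffices
to prove Theorem \ref{t-good} for log smooth classes, and we may move to any
higher resolution.

\begin{lemma}\label{l-adj}
Let $\alpha$ be the class of a gklt pair $(X,B+\bbeta)$. If $B+\bbeta_X$ is
modified big, then $\alpha$ is adjoint. If $\alpha$ is big, then a positive
multiple of $\alpha$ is adjoint. If $\omega$ is K\"ahler on $X$, then
$\alpha+\omega$ is adjoint.
\end{lemma}

\begin{proof}
The last assertion follows from the remark above. For the first, Theorem
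\ref{t-dem} and (K2) let us assume that $B_Y+\beta+E=\eta+D$ in
\eqref{e-pair}, with $\eta$ K\"ahler, $D\ge0$ and $E$ exceptional. For small
$\eps>0$ we use
\[
\nu^*\alpha=K_Y+\big((1-\eps)B_Y+\eps(D-E)\big)
+\big((1-\eps)\beta+\eps\eta\big).
\]
For the second, write $\nu^*\alpha=\eta+D$ and use
$(1+\eps)\nu^*\alpha=K_Y+(B_Y+\eps D)+(\beta+\eps\eta)$.
\end{proof}

\subsection{The projective MMP}

\begin{proposition}\label{p-rel}
Let $\gamma=K_Y+B+\omega$ be log smooth and let $f:Y\to R$ be a contraction.
Suppose that $\gamma$ is pseudo-effective over $R$, and that $\omega$ is
locally over $R$ the class of an $\R$-line bundle. Then there are a
contraction $h:Z\to R$ and an $h$-K\"ahler class $\delta$ with the following
property. On every sufficiently high resolution $p:W\to Y$ there are a
contraction $q:W\to Z$ over $R$ and a divisor $N\ge0$ such that
$p^*\gamma=q^*\delta+N$ and
\begin{enumerate}
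\item $N$ is fixed in $p^*\gamma$;
\item $q_*\OO_W(E)=\OO_Z$ for every integral $E\ge0$ supported on $N+\Ex(p)$;
\item $R^iq_*\OO_W=0$ for $i>0$;
\item $q$ is bimeromorphic if and only if $\gamma$ is big over $R$, and then
$N+\Ex(p)$ is $q$-exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
Over a small open set $U\subset R$, (K3) and Bertini's theorem show that
$\omega$ is the class of a relatively ample divisor $A\ge0$ with $(Y_U,B+A)$
klt. Theorem \ref{t-proj} gives $Y_U\dashrightarrow Y_U^m$, a contraction
$Y^m_U\to Z_U$, and a divisor $H_U$ on $Z_U$ that is ample over $U$. Omitting
pullbacks, on a common resolution we have $K_Y+B+A\sim_\R H_U+N_U$, where
$N_U\ge0$ is exceptional over $Y^m_U$.

Over $U\cap U'$ we have $N_U-N_{U'}\equiv H_{U'}-H_U$. Applying (N) over
$Y^m_U$ and over $Y^m_{U'}$ gives $N_U=N_{U'}$. So the maps to $Z_U$ and
$Z_{U'}$ contract the same curves, and they coincide. Thus the $Z_U$ glue to a
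variety $Z$. On a resolution $W$ of $Y\dashrightarrow Z$, the $N_U$ are the
pullbacks of a single divisor $N$. By Lemma \ref{l-desc}(1),
$p^*\gamma-N=q^*\delta$ with $\delta|_{Z_U}=H_U$.

The map $W_U\dashrightarrow Y^m_U$ extracts no divisor and contracts
$N+\Ex(p)$. This gives (2) and (4), and with Lemma \ref{l-fixed}(1) it gives
(1). Finally, the boundary on $Y^m_U$ is big over $U$. So it is $\R$-linearly
equivalent to $\Theta$ plus an ample divisor, with $(Y^m_U,\Theta)$ klt. Then
$-(K_{Y^m_U}+\Theta)$ is ample over $Z_U$. As klt singularities are rational,
(3) follows from (V).
\end{proof}

The next proposition takes the place of both flips and finiteness of models.

\begin{proposition}[Openness]\label{p-open}
Let $\alpha$ be a good adjoint class on $X$, with model $(Z,\kappa)$. Let
$\xi$ be a class such that $\alpha+s\xi$ is big for all small $s>0$. Then
there are resolutions $p:W\to X$ and $q:W\to X'$, a contraction $h:X'\to Z$,
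and a decomposition
\[
p^*(\alpha+s\xi)=q^*\kappa_s+N_s\qquad(s\in\R),
\]
with $\kappa_s$ and $N_s$ affine in $s$, such that
\begin{enumerate}
\item $N_s$ and $\Ex(p)$ are $q$-exceptional;
\item $\kappa_0=h^*\kappa$ and $N_0\ge0$, and for small $s>0$ the class
$\kappa_s$ is K\"ahler and $N_s\ge0$;
\item $R^1q_*\OO_W=0$ and $R^1(hq)_*\OO_W=0$.
\end{enumerate}
In particular $\alpha+s\xi$ is good for small $s\ge0$, with positive part
$q^*\kappa_s$.
\end{proposition}

\begin{proof}
Choose a resolution $\nu:Y\to X$ and $E\ge0$ with support $\Ex(\nu)$ such that
$\gamma=\nu^*\alpha+E=K_Y+B+\omega$ is log smooth and its decomposition
$\gamma=f^*\kappa+N$ is defined on $Y$. Then $N\ge E$.

\emph{Step 1: the relative model of $\gamma$ over $Z$ is $Z$.} Since
$\omega=f^*\kappa+N-K_Y-B$, Proposition \ref{p-rel} applies to $\gamma$ and
$f$. It gives $h_1:Z_1\to Z$ and $\mu^*\gamma=q_1^*\delta_1+N_1'$ on a
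resolution $\mu:W\to Y$. As $N_1'$ is fixed, $M=\mu^*N-N_1'$ is effective. We
have
\[
\mu^*\gamma=q_1^*\big((1-c)h_1^*\kappa+c\delta_1\big)+(\mu^*N-cM),
\]
and for small $c>0$ the first term is semiample by (K1). Since $\mu^*N$ is
fixed, $M=0$. So $\delta_1=h_1^*\kappa$ is $h_1$-K\"ahler, and $h_1$ is an
isomorphism. It follows that $R^if_*\OO_Y=0$ for $i>0$, and that the local
models $Y^m_U$ of $\gamma$ contract $N$.

\emph{Step 2: perturbation.} By Lemma \ref{l-desc}(3), $\nu^*\xi$ is locally
over $Z$ the class of a divisor. For small $e>0$, Proposition \ref{p-rel}
therefore applies to the big log smooth class $\gamma+e\nu^*\xi$. It gives
$h:X'\to Z$, a bimeromorphic $q:W\to X'$, and
$\mu^*(\gamma+e\nu^*\xi)=q^*\delta+N'$.

We claim that for small $e$ every component $P$ of $N$ appears in $N'$. Work
over a neighborhood $U$ of a point of $f(P)$. As $Y_U^m$ is $\Q$-factorial
over that point, on a common resolution $\gamma+e\nu^*\xi$ is a pullback from
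$Y^m_U$ plus $N_U+eG$, where $N_U$ and $G$ are exceptional over $Y^m_U$ and
independent of $e$. For small $e$ the coefficient of $P$ in $N_U+eG$ is
positive. Locally over $Z$ our class contains the sum of $[N']$ and a smooth
semipositive form. So the claim follows from Lemma \ref{l-fixed}(1).

Put $p=\nu\mu$. By the claim and Proposition \ref{p-rel}(4), both $\mu^*N$ and
$\Ex(p)$ are $q$-exceptional. Set
\[
\kappa_s=(1-\tfrac se)h^*\kappa+\tfrac se\delta,\qquad
N_s=(1-\tfrac se)\mu^*N+\tfrac seN'-\mu^*E.
\]
For small $s>0$, $\kappa_s$ is K\"ahler by (K1). For small $s\ge0$, the
divisor $N_s+\mu^*E$ is the negative part of $p^*(\alpha+s\xi)+\mu^*E$. Since
$\mu^*E$ is fixed in that class, $N_s\ge0$. Part (3) follows from Proposition
\ref{p-rel}(3) and Step 1.
\end{proof}

\section{The contraction theorem}\label{s-contr}

In this section $S$ is a $\Q$-Cartier prime divisor on a variety $X$, and
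$S_W$ is its strict transform on a resolution $q:W\to X$. We are given a class
$\kappa$ on $X$ with
\begin{equation}\label{e-plt}
q^*\kappa=K_W+S_W+\Delta+\omega,
\end{equation}
where $\omega$ is K\"ahler, $q_*\Delta\ge0$, and $S_W$ is not a component of
$\Delta$. For integers $k\ge0$ put $L_k=-\lfloor kq^*S+\Delta\rfloor$ and
$\Theta_k=\{kq^*S+\Delta\}$. Then
\begin{equation}\label{e-Lk}
L_k-S_W=K_W+\Theta_k+\omega-q^*(\kappa+kS).
\end{equation}
By (K3) and (V), the following sequence is exact:
\begin{equation}\label{e-ses}
0\to q_*\OO_W(L_k-S_W)\to q_*\OO_W(L_k)\to q_*\OO_{S_W}(L_k)\to0.
\end{equation}

\begin{lemma}\label{l-diff}
Let $P\subset S_W$ be a prime divisor that is not contracted by $q$. Let $m$
be the denominator of its coefficient in $(q^*S-S_W)|_{S_W}$. Then
$\mult_P(\Delta|_{S_W})\ge1-1/m$.
\end{lemma}

\begin{proof}
At most one component $E\ne S_W$ of $q^*S$ or $\Delta$ contains $P$, and we
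may assume that there is one. Let $x$ and $d$ be its coefficients in $q^*S$
and $\Delta$. The map $q|_{S_W}$ is finite over a general point of $q(P)$. So,
by \eqref{e-ses}, some local section of $q_*\OO_W(L_k)$ generates $\OO_W(L_k)$
at a general point of $P$. Its order along $E$ is $\lfloor kx+d\rfloor$. Since
$q_*\Delta\ge0$, it is also a section of $\OO_X(-kS)$, so this order is at
least $kx$. Now choose $k$ with $kx\equiv1/m$ modulo $\mathbb Z$.
\end{proof}

\begin{theorem}\label{t-contr}
Suppose that the coefficients of $\Delta$ are $<1$. Then $S$ is normal. If
moreover $q^*\kappa|_{S_W}$ is semiample and $\kappa-cS$ is K\"ahler for some
$c>0$, then $\kappa$ is semiample.
\end{theorem}

\begin{proof}
We have $q_*L_k=-kS$ and $-L_k\le\lceil kq^*S\rceil$. So the first two terms
of \eqref{e-ses} are $\OO_X(-(k+1)S)$ and $\OO_X(-kS)$, and
\[
\mathcal F_k:=\OO_X(-kS)/\OO_X(-(k+1)S)=q_*\OO_{S_W}(L_k).
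\]
As $L_0\ge0$, the case $k=0$ gives $q_*\OO_{S_W}=\OO_S$. Thus $S$ is normal.

\emph{Step 1: the contraction.} By Lemma \ref{l-desc}(5),
$\kappa|_S=g^*\kappa_T$ for a contraction $g:S\to T$ and a K\"ahler class
$\kappa_T$. By (K3), $-S|_S$ is $g$-ample. Restricting \eqref{e-Lk} to $S_W$,
we see that $L_k|_{S_W}-K_{S_W}-\Theta_k|_{S_W}$ is ample over $T$. By (V) and
the Leray sequence,
\begin{equation}\label{e-van}
R^1g_*\mathcal F_k=0\qquad\text{for all }k\ge0.
\end{equation}

Let $A$ be a Cartier multiple of $S$, and view $g$ as a continuous map on $A$.
The ringed space $A'=(T,g_*\OO_A)$ is a complex space. Indeed,
$g_*\OO_A\to\OO_T$ is surjective by \eqref{e-van}. So the coordinates of a
local closed embedding of $T$ in a domain $\Omega\subset\mathbb C^N$ lift to
$A$. They define a proper holomorphic map to $\Omega$, and its Stein
factorization is the corresponding open part of $A'$.

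The sheaves $\OO_A(-jA)$ are filtered by the $\mathcal F_k$, so Theorem
\ref{t-fujiki} applies to $A\to A'$. After Stein factorization we get a
contraction $f:X\to Z$ which is an isomorphism off $S$ and has the same fibers
as $g$ on $S$. By Serre vanishing, $R^1f_*\OO_X(-kS)=0$ for large divisible
$k$. By \eqref{e-van} and descending induction, this holds for all $k\ge0$.
The case $k=1$ shows that $T\to Z$ is a closed embedding. The case $k=0$ and
Lemma \ref{l-desc} show that $\kappa=f^*\kappa_Z$, with
$\kappa_Z|_T=\kappa_T$.

\emph{Step 2: $\kappa_Z$ is K\"ahler.} Let $\theta\in\kappa_Z$ be smooth.
Since $\kappa-cS$ is K\"ahler, there is a smooth strictly $\theta$-psh
function $\psi$ on $Z\setminus T=X\setminus S$ that tends to $-\infty$ along
$T$. Since $\kappa_Z|_T$ is K\"ahler, there are finitely many open sets
$U_j\subset Z$ covering $T$, and smooth strictly $\theta$-psh functions
$\varphi_j$ near $\overline{U_j}$, which agree with each other on $T$.

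Choose cutoff functions $\chi_j$ with compact support in $U_j$ and
$\max_j\chi_j=1$ near $T$. For small $\eps>0$ the functions
$\varphi_j+\eps\chi_j$ are strictly $\theta$-psh. Close to $T$ we have
$|\varphi_j-\varphi_l|<\eps/2$, so the $j$th function is not the largest near
$\partial U_j$. Hence their regularized maximum $\varphi$ is smooth and
strictly $\theta$-psh on a neighborhood of $T$. For $C\gg0$, the regularized
maximum of $\psi$ and $\varphi-C$ is a smooth strictly $\theta$-psh function
on $Z$.
\end{proof}

\section{The big case}\label{s-big}

Throughout this section $n\ge2$ and Theorem \ref{t-good}$_{n-1}$ is assumed.

\subsection{Special termination}

\begin{proposition}[Closedness]\label{p-closed}
Let $S+B$ be an snc divisor on a compact K\"ahler $n$-fold $Y$, where $S$ is
prime and $B$ has coefficients in $[0,1)$ and does not contain $S$. Let
$\omega$ be a K\"ahler class, and put
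\[
\omega_t=\omega+tS,\qquad\gamma_t=K_Y+S+B+\omega_t.
\]
If $\gamma_t$ is big and good for all $t<0$ close to $0$, then $\gamma_0$ is
good.
\end{proposition}

\begin{proof}
Fix $c>0$ such that $\omega_t$ is K\"ahler for $|t|\le c$. For these $t$ the
class $\gamma_t$ is adjoint, since we may move a small multiple of $S$ into
$\omega_t$. Apply Proposition \ref{p-open} with $\xi=\pm S$ at every $t<0$
close to $0$. By compactness we get numbers $-c<t_0<t_1<\cdots$ tending to
$0$, resolutions $q_i:W\to X_i$, and decompositions
\[
p^*\gamma_t=q_i^*\kappa_{i,t}+N_{i,t}\qquad(t\in\R)
\]
that are affine in $t$. The divisors $N_{i,t}$ and $\Ex(p)$ are
$q_i$-exceptional, $N_{i,t}$ is the negative part for $t\in[t_i,t_{i+1}]$, and
$\kappa_{i,t}$ is K\"ahler for $t\in(t_i,t_{i+1})$. Here $p:W\to Y$ stands for
any resolution high enough for the finitely many indices in use.

If some $q_i$ contracts $S$, then $p^*S$ is $q_i$-exceptional, and
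$\gamma_0=\gamma_{t_i}+|t_i|S$ is good. So assume that every $S_i=q_i(S_W)$ is
a divisor. Writing a dot for $d/dt$, we have
$p^*S=q_i^*\dot\kappa_i+\dot N_i$. By Lemma \ref{l-desc}(4), $S_i$ is
$\Q$-Cartier, and then (N) gives
\begin{equation}\label{e-slope}
\dot\kappa_i=S_i,\qquad\dot N_i=p^*S-q_i^*S_i.
\end{equation}
Let $K_W+S_W+B_W=p^*(K_Y+S+B)$ be the crepant pullback. Then
\begin{equation}\label{e-Xi}
q_i^*\kappa_{i,t}=K_W+S_W+(B_W-N_{i,t})+p^*\omega_t,
\end{equation}
and $q_{i*}(B_W-N_{i,t})\ge0$. For $|t|\le c$ this takes the form
\eqref{e-plt} once we add an arbitrarily small exceptional divisor to the
boundary, by (K2). So Lemma \ref{l-diff} applies for all $|t|\le c$, and
Theorem \ref{t-contr} applies when also $N_{i,t}\ge0$. In particular $S_i$ is
normal.

\emph{Step 1: the boundary on $S_i$ is eventually affine.} For a prime divisor
$P$ over $S$, realized on some $S_W$, set
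\[
b_P=\mult_P(B_W|_{S_W})<1,\qquad
d_{P,i}(t)=b_P-\mult_P(N_{i,t}|_{S_W}).
\]
Let $d_P$ be the function on $[t_0,0)$ that equals $d_{P,i}$ on
$[t_i,t_{i+1}]$. Negative parts are effective and convex, so $d_P\le b_P$ and
$d_P$ is concave.

Suppose that $P$ is a divisor on $S_i$. By \eqref{e-slope} the slope of
$d_{P,i}$ is rational, and its denominator is the integer $m$ of Lemma
\ref{l-diff}. That lemma gives
\begin{equation}\label{e-bound}
d_{P,i}(t)\ge1-1/m\ge0\qquad\text{for all }|t|\le c.
\end{equation}
Taking $t=t_i$ gives $b_P\ge0$ and $m\le1/(1-b_P)$. Taking $t=c$ shows that
the slope is at least $-1/c$. So for these $i$ the slopes lie in a discrete
set that is bounded below. The slopes do not increase with $i$. Hence, if $P$
is a divisor on infinitely many $S_i$, then $d_P$ is affine near $0$.

\emph{Step 2: induction on $S$.} Since $(S,B|_S)$ is klt, it has a log
resolution $V\to S$ on which every $P$ with $b_P\ge0$ is a divisor
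\cite[Proposition 2.36]{KM98}. We may assume that $r:S_W\to V$ is a morphism.
Only finitely many $P$ have $b_P>0$. After discarding finitely many $i$ and
renumbering, each of them is of one of two kinds:
\begin{itemize}
\item[(a)] $P$ is a divisor on infinitely many $S_i$, and $d_P$ is affine on
$[t_0,0)$;
\item[(b)] $P$ is a divisor on no $S_i$.
\end{itemize}
On $V$ define the affine families
\[
C_t=\sum_{\rm(a)}d_P(t)P+\sum_{\rm(b)}b_PP,\qquad
\lambda_t=K_V+C_t+\omega_t|_V.
\]
For $t\in(t_i,t_{i+1})$, restricting \eqref{e-Xi} to $S_W$ gives
\[
r^*\lambda_t=q_i^*\kappa_{i,t}|_{S_W}+G_t,
\qquad
G_t=r^*C_t-K_{S_W/V}-(B_W-N_{i,t})|_{S_W}.
\]
A prime divisor $P$ of $V$ has coefficient $\mult_PC_t-d_P(t)\ge0$ in $G_t$.
Since $-G_t$ is $r$-nef, (N) gives $G_t\ge0$. Every divisor $P$ on $S_i$ is a
divisor on $V$, and its coefficient in $G_t$ is zero; when $b_P=0$ this
follows from \eqref{e-bound}. So $G_t$ is exceptional over $S_i$. Hence
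$\lambda_t$ is big and good, with positive part $q_i^*\kappa_{i,t}|_{S_W}$.

The limit $\lambda_0$ is pseudo-effective. It is adjoint, because $C_0$ has
coefficients in $[0,1)$. By Theorem \ref{t-good}$_{n-1}$ it is good, and by
Proposition \ref{p-open} the positive part of $\lambda_t$ is affine for
$t\le0$ close to $0$. After discarding finitely many $i$ again, the affine
family $q_i^*\kappa_{i,t}|_{S_W}$ is therefore independent of $i$, and it is
semiample at $t=0$.

\emph{Step 3: the decompositions stabilize.} By \eqref{e-slope} and convexity,
\[
G:=\dot N_{i+1}-\dot N_i=q_i^*S_i-q_{i+1}^*S_{i+1}\ge0.
\]
This divisor does not contain $S_W$, and the class of $G|_{S_W}$ is zero by
Step 2. So $G$ is disjoint from $S_W$. On the other hand, the class
\[
q_{i+1}^*\kappa_{i+1,t}=q_i^*\kappa_{i,t}-(t-t_{i+1})G
\]
is nef for $t\in(t_{i+1},t_{i+2})$, so $-G$ is $q_i$-nef. By (N), the support
of $G$ is a union of fibers of $q_i$. These fibers lie over $S_i$ because
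$G\le q_i^*S_i$, so each of them meets $S_W$. Hence $G=0$.

Thus the affine family $N_{i,t}$ is independent of $i$. Letting $t\to0$ gives
$N_{0,0}\ge0$. The class $q_0^*\kappa_{0,0}|_{S_W}$ is semiample, and
$\kappa_{0,0}+tS_0$ is K\"ahler for $t\in(t_0,t_1)$. By Theorem
\ref{t-contr}, $\kappa_{0,0}$ is semiample. So $\gamma_0$ is good.
\end{proof}

\subsection{The staircase}

\begin{lemma}\label{l-sigma}
Let $\alpha$ be a big class on a compact K\"ahler manifold $X$. On every
sufficiently high resolution $p:Y\to X$ there is a reduced divisor
$\Sigma\ge\Ex(p)$ such that
\begin{enumerate}
\item $p^*\alpha=\eta+D$, with $\eta$ K\"ahler and $D\ge0$ supported on
$\Sigma$;
\item every $F\ge0$ supported on $\Sigma$ is fixed in $p^*\alpha+F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a big class $\zeta$ and a prime divisor $P$, let $v_P(\zeta)$ be the least
generic Lelong number along $P$ of a closed positive current in $\zeta$. A
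current with minimal singularities attains it for all $P$ at once
\cite{Bou04}. The function $v_P$ is convex, hence continuous, on the big cone.
By Theorem \ref{t-dem}, $v_P(\zeta)>0$ for only finitely many $P$.

Fix a K\"ahler form $\omega$. The union of the $P$ with
$v_P(\alpha-\eps\omega)>0$ shrinks as $\eps$ decreases, so it is one divisor
$\Sigma_0$ for all small $\eps>0$. Let $\Sigma$ be the support of
$p^*\Sigma_0+\Ex(p)$. Let $T\in\alpha-\eps\omega$ have minimal singularities.
Applying Theorem \ref{t-dem} to $T+\eps\omega$, and then (K2), gives (1).

Let $F_0\ge0$ be supported on $\Sigma_0$. The convex function
\[
s\mapsto v_P(\alpha-\eps\omega+sF_0)-s\mult_PF_0
\]
is constant for $s\le0$ close to $0$, because $|s|F_0$ is then fixed in
$\alpha-\eps\omega$. So it is non-decreasing for $s\ge0$, and
$v_P(\alpha-\eps\omega+F_0)\ge\mult_PF_0$. Letting $\eps\to0$ shows that $F_0$
is fixed in $\alpha+F_0$.

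By Lemma \ref{l-fixed}, (2) now holds for $F'=p^*F_0+E$ with $E\ge0$
exceptional. Any $F$ as in (2) satisfies $F\le F'$ for some such $F'$. For a
closed positive $T\in p^*\alpha+F$ we get $T+[F'-F]\ge[F']$, that is,
$T\ge[F]$.
\end{proof}

\begin{theorem}\label{t-big}
Theorem \ref{t-good}$_{n-1}$ implies Theorem \ref{t-good}$_{n,\rm big}$.
\end{theorem}

\begin{proof}
We may assume that $\alpha$ is big and log smooth. Take $p:Y\to X$ as in Lemma
\ref{l-sigma}, and write $p^*\alpha=K_Y+\Delta+\omega$ as in \eqref{e-adj}.
Deleting the components of $\Sigma$ from $\Delta$ leaves a divisor
$\Delta'\ge0$. The divisor $F=\Sigma+\Delta'-\Delta$ is effective and
supported on $\Sigma$. By Lemma \ref{l-sigma}(2), it suffices to show that
\[
\gamma=p^*\alpha+F=K_Y+\Sigma+\Delta'+\omega=\eta+(D+F)
\]
is good. Both $\eta$ and $\gamma$ lie in the open convex cone
\[
\mathcal C=\{a(K_Y+\Sigma+\Delta')+\omega'\ :\ a>0,\ \omega'
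\text{ K\"ahler}\}.
\]

Let $S$ be a component of $\Sigma$. Up to a positive multiple, each class in
$\mathcal C$ has the form $K_Y+S+B+\omega'$ of Proposition \ref{p-closed},
with $B=\Delta'+(1-\eps)(\Sigma-S)$. In particular that multiple is adjoint.
Suppose that $\zeta\in\mathcal C$ is big and good, and that
$\zeta+aS\in\mathcal C$ with $a>0$. Then $\zeta+aS$ is big and good. Indeed,
the set of $b\in[0,a]$ such that $\zeta+tS$ is good for all $t\in[0,b]$ is
open by Proposition \ref{p-open} and closed by Proposition \ref{p-closed}.

Write $D+F=\sum_{j=1}^ra_jS_j$ with $a_j\ge0$. Starting from $\eta$, add
$a_1S_1/M,\dots,a_rS_r/M$ in turn, and do this $M$ times. For $M\gg0$ this
path stays close to the segment from $\eta$ to $\gamma$, so it stays in
$\mathcal C$. Since $\eta$ is big and good, so is $\gamma$.
\end{proof}

\section{The non-big case}\label{s-nonbig}

\subsection{The canonical bundle formula}
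We only need to know that adjoint classes descend, and this follows from fiber
integration.

\begin{proposition}\label{p-cbf}
Let $g:W\to Z'$ be a contraction of compact K\"ahler manifolds, let
$\pi:Z'\to Z$ be a resolution, and put $q=\pi g$. Suppose that
$q^*\delta=K_W+\Delta+\omega$, where $\omega$ is K\"ahler, $\Delta$ is snc
with coefficients $<1$, and $q_*\OO_W(-\lfloor\Delta\rfloor)=\OO_Z$. Then
$\delta$ is adjoint.
\end{proposition}

\begin{proof}
Put $E=-\lfloor\Delta\rfloor\ge0$ and $\zeta=\pi^*\delta-K_{Z'}$. The line
bundle $L=E-K_{W/Z'}$ has class $\{\Delta\}+\omega-g^*\zeta$, so $g$ is
projective by (K3). Choose a K\"ahler form $\omega$ in its class, a K\"ahler
form $\omega'$ on $Z'$ with $\omega\ge g^*\omega'$, and a smooth form
$\theta\in\zeta-\omega'$. By the $\partial\bar\partial$-lemma, $L$ has a
singular metric $h$ with curvature
\[
[\{\Delta\}]+(\omega-g^*\omega')-g^*\theta.
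\]
Its multiplier ideal is trivial.

The canonical section $s$ of $\OO_W(E)$ generates
$g_*\OO_W(E)=g_*(K_{W/Z'}\otimes L)$ wherever $\pi$ is an isomorphism. So the
double dual of this sheaf is $\OO_{Z'}(G)$, where $G\ge0$ is the divisor of
$s$ and is $\pi$-exceptional. Let $e^{-\varphi}$ be the $L^2$ metric on
$\OO_{Z'}(G)$. Locally $\theta=dd^cv$, and Theorem \ref{t-pt} applied to
$he^{-v\circ g}$ shows that $\varphi+v$ is psh. Hence
$T=dd^c\varphi+\theta+\omega'$ is a K\"ahler current in $G+\zeta$.

Let $U\Subset Z'$ be a small ball with coordinates $z$, and let $s_G$ be a
local equation of $G$. By Fubini's theorem,
\begin{equation}\label{e-fubini}
\int_U|s_G|^2e^{-\varphi}\,|dz|^2
=\int_{g^{-1}U}|s\otimes g^*dz|_h^2<\infty.
\end{equation}
Theorem \ref{t-dem} gives a resolution $\rho:Z''\to Z'$ with
$\rho^*(G+\zeta)=D+\beta$, where $0\le[D]\le\rho^*T$ and $\beta$ is a nef
class plus the pullback of a K\"ahler class. Thus
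\[
\rho^*\pi^*\delta=K_{Z''}+\Delta''+\beta,\qquad
\Delta''=D-\rho^*G-K_{Z''/Z'}.
\]
Locally $\varphi\circ\rho\le\log|s_D|^2+O(1)$. So \eqref{e-fubini} and the
change of variables formula show that $\Delta''$ has coefficients $<1$. Its
negative components are exceptional over $Z$. Therefore $\delta$ is adjoint.
\end{proof}

\subsection{Reduction of the dimension}
The next lemma is an argument of Claudon and H\"oring \cite{CH24}.

\begin{lemma}\label{l-rc}
Let $f:Y\to R$ be a contraction of compact K\"ahler manifolds with rationally
connected general fiber $F$. Then every class on $Y$ is the sum of an
$\R$-line bundle and a pullback from $R$.
\end{lemma}

\begin{proof}
Let $d=\dim F$. Since $F$ has no holomorphic forms of positive degree, a
holomorphic $2$-form $\sigma$ on $Y$ is a pullback over the regular values of
$f$. The form downstairs extends to $R$, because it is a constant multiple of
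$f_*(\omega^d\wedge\sigma)$ for a K\"ahler form $\omega$.

So any $\eta\in H^2(Y,\Q)$ can be written as $\eta^{1,1}+f^*u$, with $u$ of
type $(2,0)+(0,2)$. Suppose that $v=(d+1)\int_F\eta^d$ is not zero. Then
$f_*(\eta^{d+1})=f_*((\eta^{1,1})^{d+1})+vu$. Hence
$\eta-v^{-1}f^*f_*(\eta^{d+1})$ is rational of type $(1,1)$, so it is the
class of a $\Q$-line bundle. Such $\eta$ span $H^2(Y,\R)$, and the lemma
follows by taking $(1,1)$-parts.
\end{proof}

\begin{proposition}\label{p-reduce}
Let $f:Y\to R$ be as in Lemma \ref{l-rc}, with $K_R$ pseudo-effective. Let
$\alpha=K_Y+B+\omega$ be log smooth and pseudo-effective over $R$. Then either
$\alpha$ is big, or there are a resolution $p:W\to Y$ and a contraction
$q:W\to Z$ with $\dim Z<\dim Y$ such that
\[
p^*\alpha=q^*\delta+N,
\]
where $\delta$ is pseudo-effective and adjoint and $N\ge0$ is fixed in
$p^*\alpha$. In both cases $\alpha$ is pseudo-effective.
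\end{proposition}

\begin{proof}
We use induction on $\dim Y$. If $\dim Y=\dim R$, then $K_Y$ is
pseudo-effective and $\alpha$ is big. Otherwise $K_Y$ is not pseudo-effective
over $R$. Let $\tau\in(0,1]$ be least such that
$\gamma=K_Y+\tau(B+\omega)$ is pseudo-effective over $R$. Then $\gamma$ is not
big over $R$.

By Lemma \ref{l-rc}, Proposition \ref{p-rel} applies. It gives
$p^*\gamma=q^*\delta+N$ with $\dim Z<\dim Y$. We may assume that $q$ factors
through a resolution of $Z$. Write $p^*\gamma=K_W+\Delta_W+\omega_W$ as in
\eqref{e-adj}. By Proposition \ref{p-rel}(2), Proposition \ref{p-cbf} applies
with $\Delta=\Delta_W-N$. So $\delta$ is adjoint.

Choose a resolution $\pi:Z'\to Z$ and an exceptional $E\ge0$ such that
$\pi^*\delta+E$ is log smooth. This class is pseudo-effective over $R$, and
the general fibers of $Z'\to R$ are rationally connected. By induction it is
pseudo-effective. Hence so are $\delta$ and $\gamma$. If $\tau<1$, then
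$\alpha=\gamma+(1-\tau)(B+\omega)$ is big. If $\tau=1$, we are in the second
case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-good}]
Assume Theorem \ref{t-good}$_{n-1}$. By Theorem \ref{t-ou} we may suppose that
$\alpha$ is as in Proposition \ref{p-reduce}, with $\dim Y=n$. If $\alpha$ is
big, apply Theorem \ref{t-big}. Otherwise $\delta$ is good by induction. Write
$\pi^*\delta=P+N'$ for its positive and negative parts on a resolution $Z'$,
and choose $W$ with a morphism $g:W\to Z'$. Then
\[
p^*\alpha=g^*P+(g^*N'+N).
\]
Here $N$ is fixed in $p^*\alpha$, and $g^*N'$ is fixed in $p^*\alpha-N$ by
Lemma \ref{l-fixed}(2). So $\alpha$ is good.
\end{proof}

\section{Applications}\label{s-app}

\begin{proof}[Proof of Theorem \ref{t-bpf}]
By Lemma \ref{l-adj} and Theorem \ref{t-good}, $\alpha$ is adjoint and good.
Proposition \ref{p-open} with $\xi$ K\"ahler gives
$p^*\alpha=q^*h^*\kappa+N_0$. The divisor $N_0$ is effective, $q$-exceptional
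and $q$-nef, so it vanishes by (N). By Lemma \ref{l-desc}(5), $\alpha$ is
semiample. In \eqref{e-adj}, $-(K_Y+\Delta)$ is then ample over both $X$ and
$Z$, by (K3).
\end{proof}

Call a variety $X$ \emph{full} if, for a resolution $p:W\to X$, the space
$\HBC(W)$ is spanned by $p^*\HBC(X)$ and the exceptional divisors. Compact
K\"ahler manifolds are full, so the choice of $W$ does not matter.

\begin{proof}[Proof of Theorem \ref{t-main}]
In case (2) we use only that $\alpha$ is pseudo-effective and that a positive
multiple of it is adjoint (Lemma \ref{l-adj}). In Steps 1--3 we assume that
$X$ is full.

\emph{Step 1: the model.} Call a subspace of $H=\HBC(X)$ \emph{rational} if it
is the preimage of a subspace of $H^2(X,\R)$ defined over $\Q$. There are
countably many of these. Choose a K\"ahler class $\omega$ that lies in no
proper subspace of $H$ of the form $U$ or $U+\R\alpha$ with $U$ rational.

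Let $\tau\ge0$ be least such that $\alpha+\tau\omega$ is pseudo-effective. In
both cases of the theorem a positive multiple of this class is adjoint. So it
is good, with some model $(Z,\kappa)$. Proposition \ref{p-open} gives a map
$\phi:X\dashrightarrow X'$ that extracts no divisor, a contraction
$h:X'\to Z$, and an affine decomposition
\[
p^*(\alpha+t\omega)=q^*\kappa_t+N_t.
\]
Here $\kappa_\tau=h^*\kappa$, and for some $t_1>\tau$ the class $\kappa_{t_1}$
is K\"ahler and $N_{t_1}\ge0$.

We have $p^*\omega=q^*\dot\kappa+\dot N$, so $\dot N\le0$ by (N). Let
$P\subset W$ be the strict transform of a divisor contracted by $\phi$. By
(K2), $p^*\omega-E+\eps P$ is K\"ahler for some $p$-exceptional $E$ and some
$\eps>0$. Then (N) gives $\dot N-E+\eps P\le0$, so $\mult_P\dot N<0$. Thus
$N_0=N_{t_1}-t_1\dot N$ is effective and contains every such $P$. This means
that $\phi$ is $\alpha$-negative, with $\alpha'=\kappa_0$.

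\emph{Step 2: $X'$ is full and strongly $\Q$-factorial.} For $g=q$ or $g=hq$,
let $U_g\subset H$ consist of those $\zeta$ for which $p^*\zeta$ is a pullback
by $g$ modulo $q$-exceptional divisors. The classes in $H^2(W,\R)$ that vanish
on all fibers of $g$ form a subspace defined over $\Q$. So $U_g$ is rational,
by Lemma \ref{l-desc}(2) and Proposition \ref{p-open}(3).

Since $\omega\in U_q$, we have $U_q=H$. As $X$ is full and $\Ex(p)$ is
$q$-exceptional, $X'$ is full. Any reflexive sheaf of rank one on $X'$ has the
form $(q_*L)^{\vee\vee}$ for a line bundle $L$ on a sufficiently high $W$. By
Lemma \ref{l-desc}(4), it is a $\Q$-line bundle.

\emph{Step 3: conclusion when $X$ is full.} If $\tau=0$, then
$\alpha'=h^*\kappa$ and $\phi$ is a good log terminal model.

Suppose that $\tau>0$. Then $\alpha+\tau\omega$ is not big, so
$\dim Z<\dim X$. Since $\kappa_{t_1}=h^*\kappa+(t_1-\tau)\dot\kappa$ is
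K\"ahler, the class $-\alpha'=\tau\dot\kappa-h^*\kappa$ is $h$-K\"ahler. Since
$\alpha+\tau\omega\in U_{hq}$, we have $\omega\in U_{hq}+\R\alpha$, and hence
$U_{hq}+\R\alpha=H$. As $X$ is full, for every class $\zeta'$ on $X'$ the
pullback $q^*\zeta'$ differs from an element of $q^*(h^*\HBC(Z)+\R\alpha')$ by
a $q$-exceptional divisor. That divisor is zero by (N). So
$\HBC(X')=h^*\HBC(Z)+\R\alpha'$, and $h$ is a Mori fiber space.

\emph{Step 4: the general case.} Choose a K\"ahler class $\omega$ on $X$ such
that $\alpha+\omega$ is K\"ahler. By Lemma \ref{l-adj} there are a resolution
$\nu:Y\to X$ and an $E\ge0$ with support $\Ex(\nu)$ such that
$\nu^*(\alpha+\omega)+E$ is log smooth. This class has model
$(X,\alpha+\omega)$ and negative part $E$. Since $Y$ is full, Steps 1 and 2
apply to it. They give a full K\"ahler variety $X_1$ and a morphism
$\mu:X_1\to X$, such that $Y\dashrightarrow X_1$ contracts $E$ and extracts no
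divisor. So $\mu$ is small.

Hence $(X_1,\mu^{-1}_*B+\bbeta)$ is gklt with class $\mu^*\alpha$, and in case
(2) a positive multiple of $\mu^*\alpha$ is adjoint. By Steps 1--3, this pair
has a Mori fiber space in case (1) and a good log terminal model in case (2).
Because $\mu$ is small and crepant, it is also one for $(X,B+\bbeta)$.
\end{proof}

\end{document}
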